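# COMMUTING BIRTH-AND-DEATH PROCESSES, ONE COORDINATE AT A TIME

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Evans, Sturmfels and Uhler that parametrizes commuting birth-and-death processes with positive nearest neighbor transition probabilities on an $m$-dimensional grid. The only ingredient is that an ordinary birth-and-death chain can be symmetrized in exactly one way. After the chain has been symmetrized along all lines in one lattice direction, this uniqueness forces that direction to split off as a tensor factor. The theorem follows by induction on $m$.

**1. Introduction.** A birth-and-death chain moves on an interval of integers by steps of size one. When all of these steps have positive probability, a diagonal change of basis makes its tri-diagonal transition matrix symmetric. This fact underlies the spectral theory of such chains [4]. It fails for a general nearest neighbor chain on a product of intervals, because the state space then has cycles, and the chain may prefer to go around a cycle in one of the two orientations.

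Evans, Sturmfels and Uhler [2] identified a class of higher-dimensional chains for which the classical picture survives. They split the transition matrix as $P=P_1+\cdots+P_m$ according to the direction of the step, and they require the summands to commute. Their Theorem 3.1 says that, when the nearest neighbor probabilities are positive, all such chains arise from an essentially unique monomial parametrization by vertex weights and edge weights. This parametrization gives the main component of the variety of commuting processes. The binomial ideal of that variety was studied further by Kahle [3], and processes with longer jumps were considered by Vishwakarma and Kataria [6].

The proof in [2], which is the only one we know of, has three stages. First, reversibility is established on the whole grid, by showing that a product of ratios of transition probabilities along a monotone lattice path depends only on the endpoint. Second, the reversing measure is used to symmetrize $P$, and the symmetrization is shown to be unique. Third, the four quadratic equations attached to each unit square are solved for the symmetric weights.

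Our aim is to dispense with the first and third stages. We symmetrize only along the lines in one direction. These lines are disjoint and contain no cycles, so there is no consistency condition to check. Commutation then says that the symmetric matrices on two adjacent lines differ by a diagonal change of basis. By uniqueness they are equal and the change of basis is a scalar, which lowers the dimension by one. Reversibility on the grid comes out as a consequence.

The symmetrization lemma that we use is classical; see [1] for general results of this kind. Its uniqueness half is the same computation as in the second stage of [2]. The step from "intertwiner" to "scalar" follows the familiar pattern of Schur's lemma. Our contribution is the observation that this one lemma already contains the whole theorem.

In Section 2 we illustrate the idea on a small grid. Section 3, which is logically independent of Section 2, contains the statement and the complete proof, followed by some consequences.

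**2. Motivation: Two rescalings in dimension two.** To *rescale* a square matrix $P$ is to replace it by $A^{-1}PA$, where $A$ is a diagonal matrix with positive diagonal entries. Rescaling preserves the positions of the nonzero entries, and a rescaling of a rescaling of $P$ is a rescaling of $P$.

EXAMPLE 2.1 ($2\times1$ grid). Consider a chain on $\{0,1,2\}\times\{0,1\}$ whose nearest neighbor transition probabilities are positive. Group the six states into three vertical pairs. The horizontal and vertical transition matrices then have the block forms

$$
P_1=\begin{pmatrix}0&B_{01}&0\\ B_{10}&0&B_{12}\\ 0&B_{21}&0\end{pmatrix},
\qquad
P_2=\begin{pmatrix}T_0&0&0\\0&T_1&0\\0&0&T_2\end{pmatrix},
$$

where the $2\times2$ blocks $B_{xy}$ are diagonal. Each vertical pair can be rescaled on its own, so we may assume that $T_x=\left(\begin{smallmatrix}0&t_x\\ t_x&0\end{smallmatrix}\right)$.

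The equation $P_2P_1=P_1P_2$ says that $T_xB_{xy}=B_{xy}T_y$ for adjacent $x$ and $y$. If $B_{xy}=\operatorname{diag}(b,b')$, this reads $t_xb'=t_yb$ and $t_xb=t_yb'$. Hence $t_x=t_y$ and $b=b'$. Thus $P_2=I\otimes T_0$ and $P_1=P'\otimes I$, where $P'$ is a tri-diagonal $3\times3$ matrix. A second rescaling, constant on each vertical pair, makes $P'$ symmetric and leaves $P_2$ unchanged. The fourteen transition probabilities have been reduced to three edge weights.

**3. Parametrization.** Fix positive integers $n_1,\ldots,n_m$, and let

$$
E:=\{0,\ldots,n_1\}\times\cdots\times\{0,\ldots,n_m\}.
$$

Write $u\sim v$ if $u-v=\pm e_k$ for one of the standard basis vectors $e_k$. A *nearest neighbor matrix* on $E$ is a matrix $P$ with $P(u,v)>0$ when $u\sim v$ and $P(u,v)=0$ otherwise. We impose no condition on its row sums. Let $P_k$ be the matrix that agrees with $P$ in the positions with $u-v=\pm e_k$ and vanishes elsewhere.

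THEOREM 3.1 ([2], Theorem 3.1). *Let $P$ be a nearest neighbor matrix on $E$. The matrices $P_1,\ldots,P_m$ commute pairwise if and only if*

$$
P(u,v)=a_u\,W(u,v)\,a_v^{-1},\qquad u,v\in E, \tag{3.1}
$$

*for some positive numbers $a_u$ and some symmetric matrix $W$ whose entry $W(u,u+e_k)$ depends only on $k$ and $u_k$. The matrix $W$ is unique, and the $a_u$ are unique up to a common factor.*

In matrix language, (3.1) says that $W=A^{-1}PA$ is a rescaling of $P$, with $A=\operatorname{diag}(a_u)$. The conditions on $W$ say that it is a *Kronecker sum*

$$
J_1\oplus\cdots\oplus J_m:=\sum_{k=1}^m I\otimes\cdots\otimes J_k\otimes\cdots\otimes I, \tag{3.2}
$$

where $J_k$ is a symmetric nearest neighbor matrix on $\{0,\ldots,n_k\}$, placed in the $k$th tensor factor. The dictionary is $J_k(u_k,u_k+1)=W(u,u+e_k)$.

LEMMA 3.2. *Let $P$ be a nearest neighbor matrix on a grid.*

(i) *At most one rescaling $A^{-1}PA$ is symmetric, and it determines $A$ up to a scalar factor.*

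(ii) *If the grid is one-dimensional, then a symmetric rescaling exists.*

PROOF. The entries of $A^{-1}PA$ are $P(u,v)a_v/a_u$. This matrix is therefore symmetric if and only if

$$
a_v=a_u\sqrt{P(v,u)/P(u,v)}\qquad\text{whenever } u\sim v. \tag{3.3}
$$

Since the grid is connected, (3.3) determines the $a_u$ up to a common factor, and this gives (i). On an interval, (3.3) is a recursion that defines $a_1,a_2,\ldots$ from $a_0=1$, and this gives (ii). □

PROOF OF THEOREM 3.1. Uniqueness is Lemma 3.2(i). If $A^{-1}PA$ has the form (3.2), then $A^{-1}P_kA$ is the $k$th summand. The summands act on different tensor factors, so they commute, and hence so do the $P_k$.

Conversely, suppose that the $P_k$ commute. We show by induction on $m$ that $P$ has a rescaling of the form (3.2). The case $m=1$ is Lemma 3.2(ii). For $m\ge2$, write $E=E'\times\{0,\ldots,n_m\}$, and divide all matrices into blocks indexed by pairs $x,y\in E'$. Then $P_m$ is block diagonal, and its diagonal blocks $T_x$ are nearest neighbor matrices on $\{0,\ldots,n_m\}$. Rescaling $P$ affects neither the hypothesis nor the conclusion. So, applying Lemma 3.2(ii) to each block separately, we may assume that every $T_x$ is symmetric.

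For $k<m$, the $(x,y)$ block of $P_k$ is a positive diagonal matrix $B_{xy}$ if $x-y=\pm e_k$, and it is zero otherwise. In the former case, the $(x,y)$ block of the equation $P_mP_k=P_kP_m$ is

$$
T_xB_{xy}=B_{xy}T_y. \tag{3.4}
$$

Thus $B_{xy}^{-1}T_xB_{xy}=T_y$ is a symmetric rescaling of $T_x$. So is $I^{-1}T_xI=T_x$. By Lemma 3.2(i), we have $T_y=T_x$ and $B_{xy}=P'(x,y)I$ for some positive number $P'(x,y)$.

Since $E'$ is connected, all the $T_x$ equal a single matrix $J_m$. The numbers $P'(x,y)$ define a nearest neighbor matrix $P'$ on $E'$, and

$$
P_m=I\otimes J_m,\qquad P_k=P'_k\otimes I\quad(k<m).
$$

The $P'_k$ commute because the $P_k$ do. By induction, some positive diagonal matrix $A'$ rescales $P'$ to $J_1\oplus\cdots\oplus J_{m-1}$ with all $J_k$ symmetric. As $A'\otimes I$ commutes with $I\otimes J_m$, it rescales $P$ to $J_1\oplus\cdots\oplus J_m$. □

REMARK 3.3. Positivity of the $a_u$ is implicit in the statement in [2] and is part of the construction there. It is needed for uniqueness, since (3.1) is unchanged if we multiply $a_u$ by $(-1)^{u_1+\cdots+u_m}$ and $W$ by $-1$. The rest of the theorem does not depend on this convention, because the proof of sufficiency works for arbitrary nonzero $a_u$.

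REMARK 3.4. The parameters are easy to read off. From (3.1) we get $W(u,v)=\sqrt{P(u,v)P(v,u)}$, and $a_u/a_0$ is found by iterating (3.3) along any path from $0$ to $u$. In particular, $P$ is reversible with respect to the measure $(a_u^{-2})_{u\in E}$. The path independence with which the proof in [2] begins is thus a by-product here.

The theorem also counts the independent commutation constraints. Each nontrivial entry of $P_jP_k=P_kP_j$ equates the weights of the two paths of length two between opposite corners of a unit square. These equations are linear in the unknowns $\log P(u,v)$, $u\sim v$. Let $\mathcal S$ be their coefficient matrix. It has $N=2\sum_k n_k\prod_{\ell\ne k}(n_\ell+1)$ columns.

COROLLARY 3.5 ([2], Proposition 3.12). *The rank of $\mathcal S$ is*

$$
N-\prod_{k=1}^m(n_k+1)-\sum_{k=1}^m n_k+1 .
$$

PROOF. In logarithmic coordinates, (3.1) is a linear map defined on a space with one coordinate for each $a_u$ and one for each $J_k(h,h+1)$. That space has dimension $\prod_k(n_k+1)+\sum_k n_k$. By Theorem 3.1, the image of the map is $\ker\mathcal S$ and its kernel is one-dimensional. □

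We close by noting how little the proof depends on the steps having size one.

REMARK 3.6. Replace the $m$ intervals by finite, strongly connected directed graphs $G_1,\ldots,G_m$ without loops, each having at least two vertices. Assume that $P_k(u,v)$ is positive when $v$ is obtained from $u$ by moving the $k$th coordinate along an arc of $G_k$, and zero otherwise. A symmetric rescaling need no longer exist, as a biased walk on a cycle shows. However, the induction only requires some normal form under rescaling with the two properties in Lemma 3.2.

The Perron–Frobenius theorem supplies one. It states that an irreducible nonnegative matrix $T$ has a positive right eigenvector, and only one up to a scalar factor [5], Chapter 8. Now $A^{-1}TA$ has constant row sums exactly when the diagonal of $A$ is a right eigenvector of $T$. So we may repeat the proof of Theorem 3.1 with "has constant row sums" in place of "is symmetric." It shows that the $P_k$ commute if and only if $P=P_1+\cdots+P_m$ has a rescaling $J_1\oplus\cdots\oplus J_m$ in which each $J_k$ has constant row sums, is positive on the arcs of $G_k$ and vanishes elsewhere.

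## REFERENCES

[1] ENGEL, G. M. and SCHNEIDER, H. (1980). Matrices diagonally similar to a symmetric matrix. *Linear Algebra Appl.* **29** 131–138.

[2] EVANS, S. N., STURMFELS, B. and UHLER, C. (2010). Commuting birth-and-death processes. *Ann. Appl. Probab.* **20** 238–266. arXiv:0812.2724.

[3] KAHLE, T. (2010). Decompositions of binomial ideals. *Ann. Inst. Statist. Math.* **62** 727–745. arXiv:0906.4873.

[4] KARLIN, S. and MCGREGOR, J. (1959). Random walks. *Illinois J. Math.* **3** 66–81.

[5] MEYER, C. D. (2000). *Matrix Analysis and Applied Linear Algebra.* SIAM, Philadelphia.

[6] VISHWAKARMA, P. and KATARIA, K. K. (2024). Generalized birth-death process on finite lattice. arXiv:2408.12379.
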